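\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{center}
\textbf{\Large EQUATION OF STATE OF A CELL FLUID MODEL WITH A RIGOROUS BOUND ON NON-GAUSSIAN FLUCTUATIONS AT ALL TEMPERATURES AND DENSITIES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small The pressure of a cell fluid model is enclosed between two bounds that agree through the Gaussian order. The upper bound follows from a comparison principle for the exact renormalization flow. For in-cell repulsion and an attraction with a range of $R$ cells, the Gaussian equation of state is proved to have an error $O(R^{-6})$, and this order is optimal. The estimate needs no $\rho^4$ truncation, holds at every temperature, and is uniform in the chemical potential, so that it covers critical points and coexistence lines. For the $\rho^4$ model of sodium with a modified Morse potential, $Pv/(kT)$ is determined to within $0.06$ for all $T\ge T_c$ and all chemical potentials. The contribution of nonzero wave vectors, previously taken to depend on temperature alone, varies by more than $0.22$ along the isotherm $T=T_c$.

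\medskip
PACS: 05.70.Ce, 64.60.F-, 64.70.F-}

\section{Introduction}

A microscopic equation of state of a fluid is often obtained by adding Gaussian fluctuations to the mean-field approximation. The size of the neglected terms is seldom known, least of all near a critical point or a coexistence line. In this paper these terms are bounded for the cell fluid model.

The system is a periodic cubic lattice of $N$ cells of volume $v=c^3$. Cell $l$ holds any number $n_l$ of particles, and the grand partition function is
\be\label{Xi}
\Xi=\sum_{\{n_l\}}\ \prod_l\frac{e^{hn_l-pn_l^2}}{n_l!}\,
\exp\Bigl(\frac\beta2\sum_{l,l'}W_{ll'}n_ln_{l'}\Bigr).
\ee
Here $\beta=1/(kT)$, $h$ equals $\beta\mu$ up to a function of temperature, and $p>0$ describes the repulsion inside a cell. The Fourier transform of the effective potential is assumed to be even and continuous, with $0<W(k)\le W(0)$. We write $w=\beta W(0)$.

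Two cases will be considered. In the first, the sum (\ref{Xi}) is kept intact and
\be\label{Kac}
w<2p,\qquad W(k)\le \frac{W(0)}{(1+R^2c^2k^2)^2}.
\ee
The first inequality ensures stability. For a fixed repulsion energy it does not depend on $T$. In the second, equality corresponds to the exponential attraction of the Morse potential with a range of $R$ cells. The other case is the $\rho^4$ model with the modified Morse potential of \cite{PD,KD}.

Pylyuk and Dobush \cite{PD} included Gaussian fluctuations in the $\rho^4$ model for $T>T_c$, outside the critical region. Their correction to the zero-mode pressure depends only on $T$, its error was not estimated, and they concluded that the zero-mode approximation suffices. The critical region has been treated by approximate renormalization transformations \cite{RG}. Exact results, including the recent ones, concern the Curie--Weiss version of the model, in which only the zero mode is coupled \cite{KKD,CW}.

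In the general theory of long-range forces, the Lebowitz--Penrose theorem \cite{LP} gives the limit $R\to\infty$ at all temperatures. The correction of order $R^{-3}$ has long been known from formal expansions \cite{formal}. Bricmont and Fontaine \cite{BF} bounded remainders of such an expansion at the mean-field critical point of an Ising ferromagnet. Contour methods control coexisting phases at fixed subcritical temperatures \cite{contour}. To our knowledge, no sharp remainder estimate has been available that holds uniformly across the phase diagram, in particular without particle--hole symmetry.

The aim of this work is to obtain one. The general result is the explicit inequality (\ref{main}). It leads to the equations of state (\ref{eos}) and (\ref{eosn}) and to the free energy (\ref{free}). For the model of \cite{PD} we obtain the bound (\ref{quartic}), which is informative even for the short-range potential of sodium.

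The flow equation used below and its local potential approximation are standard \cite{flow}. Comparison arguments for flow equations have been used for other purposes in \cite{comp}. The new step is to show that, for a mass regulator, the local potential approximation is a rigorous one-sided bound.

\section{The grand partition function and its two-sided bounds}

Let $\av{\cdots}$ denote the average over the Brillouin zone, and put $\ln\bar w=\av{\ln\beta W}$. The Gaussian transformation of (\ref{Xi}) gives
\be\label{rep}
\Xi=e^{o(N)}\int d\rho\,\exp\Bigl[-\frac12\rho\cdot K\rho-\sum_lV(\rho_l)\Bigr],
\qquad d\rho=\prod_l\frac{d\rho_l}{\sqrt{2\pi\bar w}},
\ee
where the prefactor does not depend on $h$, and
\be\label{V}
K(k)=\frac1{\beta W(k)}-\frac1w\ge0,\quad
V(x)=\frac{(x-h)^2}{2w}-g(x),\quad
g(x)=\ln\sum_{n\ge0}\frac{e^{xn-pn^2}}{n!}.
\ee
The $\rho^4$ model, formula (6) of \cite{PD}, is (\ref{rep}) with
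\be\label{V4}
V(x)=-E_\mu-Mx+\frac d2x^2+\frac{a_4}{24}x^4,\qquad d=\frac1w-\tilde g_2 .
\ee
Here $M$ is a shifted chemical potential, $E_\mu$ does not depend on $x$, and $\tilde g_2,a_4>0$. The temperature $T_c$ is defined by $d=0$.

Throughout this section $V$ is any $C^4$ function with
\be\label{ass}
|V''''|\le\lambda,\qquad V''\ge-m,\qquad V(x)\ge bx^2-C,
\ee
where $\lambda,m,b>0$. The letter $C$ stands for various constants. We denote by $\Omega[V]=-Pv/(kT)$ the limit of $-N^{-1}\ln\Xi$. All estimates hold for every limit point. For $s\ge0$ define
\be
G(s)=\av{\frac1{K+s}},\qquad L(s)=\frac12\av{\ln[\beta W(K+s)]},\qquad L'=\frac G2,
\ee
and assume that $G_0=G(0)$ is finite.

Jensen's inequality for the Gaussian measure with mean $x$ and covariance $(K+s)^{-1}$ gives the Gibbs--Bogoliubov bound
\be\label{GB}
\Omega\le \mathsf E\,V(x+\xi)+L(s)-\frac s2G(s),
\ee
where $\xi$ is a centered Gaussian variable with variance $G(s)$. By continuity it also holds at $s=0$.

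\medskip
\emph{Comparison principle.} Let $U_r(x)$, $r\ge0$, be absolutely continuous in $r$ on bounded intervals, with $U_r$ and $U_r''=\partial_x^2U_r$ jointly continuous. Suppose that, for each $x$ and almost all $r$,
\be\label{sub}
r+U_r''\ge0,\qquad 2\,\partial_rU_r\ge G(r+U_r''),
\ee
and that
\be\label{init}
\limsup_{r+|x|\to\infty}\frac{U_r(x)-V(x)-L(r)}{1+x^2}\le0 .
\ee
We shall prove that
\be\label{cp}
\Omega\ge\inf_xU_0(x).
\ee

Fix $\delta>0$. Since $K$ is uniformly continuous, for large $N$ we have
\be\label{riem}
\frac1N\sum_k\frac1{K(k)+\delta+s}\le G(s)\quad\text{for all }s\ge0 .
\ee
Introduce the following functions on $\mathbb R^N$:
\begin{align*}
S_r(\rho)&=\tfrac12\rho\cdot(K+3\delta+r)\rho+\textstyle\sum_lV(\rho_l),\\
\Psi_r(\varphi)&=\tfrac12\varphi\cdot(K+\delta+r)\varphi+\textstyle\sum_lU_r(\varphi_l),\\
\Phi_r(\varphi)&=\sup_J\Bigl[J\cdot\varphi-\ln\int e^{J\cdot\rho-S_r(\rho)}d\rho\Bigr].
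\end{align*}
The Legendre transform $\Phi_r$ is finite and smooth. At the optimal $J$, the distribution of $\rho$ has mean $\varphi$ and covariance $(\Phi_r'')^{-1}$. Hence
\be\label{flow}
2\,\partial_r\Phi_r=|\varphi|^2+\Tr(\Phi_r'')^{-1}.
\ee

If $S_r\ge Y$ and the Hessian of $Y$ is at least $\nu>0$, the choice $J=\nabla Y(\varphi)$ gives $\Phi_r\ge Y+\frac N2\ln(\bar w\nu)$. We use this twice. First take $Y=S_r$ and $\nu=r-m$. Since $L(r)-\frac12\ln[\bar w(r-m)]\to0$ as $r\to\infty$, condition (\ref{init}) provides an $r_*$ with $\Phi_{r_*}-\Psi_{r_*}\ge-N\delta$. Next, for $r\le r_*$, conditions (\ref{sub}) and (\ref{init}) allow $Y=\Psi_r+\delta|\rho|^2/2-C$ and $\nu=2\delta$. Thus $\Phi_r-\Psi_r\to\infty$ as $|\varphi|\to\infty$, uniformly in $r\le r_*$.

For $\zeta>0$, the function $\Phi_r-\Psi_r-\zeta r$ therefore attains its minimum on $[0,r_*]\times\mathbb R^N$. Suppose this happens at some $r<r_*$. At that point
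\[
\Phi_r''\ge K+\delta+\hat s,
\]
where $\hat s$ is diagonal with entries $s_l=r+U_r''(\varphi_l)\ge0$. The Golden--Thompson inequality \cite{GT} states that $\Tr e^{X_1+X_2}\le\Tr e^{X_1}e^{X_2}$ for real symmetric matrices. All diagonal elements of $e^{-tK}$ are equal, so with (\ref{riem}) we obtain
\be\label{GT}
\Tr(\Phi_r'')^{-1}\le\int_0^\infty\!\Tr e^{-t(K+\delta+\hat s)}dt
\le\int_0^\infty\!\Tr\bigl[e^{-t(K+\delta)}e^{-t\hat s}\bigr]dt\le\sum_lG(s_l).
\ee
By (\ref{flow}), (\ref{GT}), and the integrated form of (\ref{sub}), the lower right derivative of $\Psi_r$ in $r$ is at least $\partial_r\Phi_r$. Then $\Phi_r-\Psi_r-\zeta r$ takes smaller values to the right of its minimum, a contradiction.

So the minimum lies at $r_*$. Letting $\zeta\to0$ gives $\Phi_0\ge\Psi_0-N\delta$, and hence
\[
-\frac1N\ln\int e^{-S_0}d\rho=\frac1N\min\Phi_0\ge\inf U_0-\delta .
\]
The left side is concave in $\delta$. By (\ref{ass}) it is bounded uniformly in $N$ for small $|\delta|$, so it is equicontinuous at $\delta=0$. Taking $N\to\infty$ and then $\delta\to0$ proves (\ref{cp}).

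\medskip
\emph{A potential with any number of wells.} Assume in addition that
\be\label{ass2}
V''\le m,\qquad G_0-G(s)\le A\sqrt s\quad(s\ge0).
\ee
Write $a_+=\max(a,0)$ and define
\be
\Omega_1=\min_x\bigl[V(x)+L(V''(x)_+)\bigr].
\ee
The main estimate of this paper is
\be\label{main}
-\frac{13}4\lambda G_0^2-256\,\lambda A^2(m+3\lambda G_0)\ \le\ \Omega-\Omega_1\ \le\ \frac18\lambda G_0^2 .
\ee

The right inequality follows from (\ref{GB}) with $s=V''(x)_+$, since $\mathsf E\,V(x+\xi)\le V+V''G/2+\lambda G^2/8$. For the left one we construct a function $U_r$ from the one-loop potential by taking its convex envelope and then smoothing it.

The substitution $x\to\lambda^{1/4}x$ replaces $(\lambda,G_0,m,A)$ by $(1,\lambda^{1/2}G_0,\lambda^{-1/2}m,\lambda^{3/4}A)$ and leaves (\ref{main}) unchanged. We therefore set $\lambda=1$ and write $\varepsilon=G_0$. For $s<0$ put $G(s)=\varepsilon$ and $L(s)=L(0)+\varepsilon s/2$. The function
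\[
\Lambda(a)=\frac1{4\varepsilon}\int_{4\varepsilon}^{8\varepsilon}L(a-t)\,dt
\]
is concave and $C^2$, and it satisfies
\be\label{Lam}
G(a-4\varepsilon)\le2\Lambda'(a)\le\varepsilon,\qquad
|\Lambda''|\le\frac18,\qquad
\Bigl(a+\frac\varepsilon2\Bigr)|\Lambda''(a)|\le\frac{17}{16}\varepsilon .
\ee
Indeed, $8\varepsilon|\Lambda''(a)|=G(a-8\varepsilon)-G(a-4\varepsilon)$. This is always at most $\varepsilon$, and for $a\ge8\varepsilon$ it is at most $4\varepsilon^2/(a-4\varepsilon)$.

With $a=a(x)=r+V''(x)$, define
\be\label{f}
f_r(x)=V(x)+\frac r2x^2+\Lambda(a),\qquad
f_r''=a+\Lambda'V''''+\Lambda''(V''')^2 .
\ee
By (\ref{Lam}),
\be\label{imp}
(V''')^2\le3\Bigl(a+\frac\varepsilon2\Bigr)\quad\Longrightarrow\quad f_r''\ge a-4\varepsilon .
\ee
For $r\ge m$ we have $a\ge0$ everywhere and $|a''|\le1$, whence $(V''')^2=(a')^2\le2a$. Thus $f_r$ is convex for $r\ge r_1=m+4\varepsilon$.

Let $\bar f_r$ be the convex envelope of $f_r$. At a contact point, where $\bar f_r=f_r$, the function $f_r$ lies above its tangent. Taylor's formula and the concavity of $\Lambda$ then give
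\[
0\le\frac12\Bigl(a+\frac\varepsilon2\Bigr)y^2+\frac16V'''y^3+\frac1{24}y^4\quad\text{for all }y .
\]
The discriminant condition is exactly the premise of (\ref{imp}). At contact points, therefore,
\be\label{contact}
a\ge-\varepsilon/2,\qquad G(f_r'')\le2\Lambda'(a).
\ee

The remaining points form bounded intervals $(x_1,x_2)$ on which $\bar f_r$ is linear. Their ends are contact points with $f_r'(x_1)=f_r'(x_2)$. Put $\ell=x_2-x_1$, $a_i=a(x_i)$ for $i=1,2$, and $\theta=8A$. Then
\be\label{gap}
\varepsilon-2\Lambda'(a_i)\le\theta\ell .
\ee
For $a_i\le4\varepsilon$ the left side is zero. For $a_i>4\varepsilon$ we have $V'''(x_i)^2\le27a_i/8$. Within a distance $\sqrt{a_i}/8$ of $x_i$ it follows that $|V'''|\le2\sqrt{a_i}$ and $a\ge3a_i/4$, so that $f_r''\ge a_i(\frac34-\frac18-\frac12)>0$. Hence $\ell\ge\sqrt{a_i}/8$, and (\ref{gap}) follows from (\ref{ass2}) and (\ref{Lam}).

Since $f_r''$ is bounded, $\bar f_r'$ is Lipschitz, and $\bar f_r''=f_r''$ almost everywhere on the contact set. As an infimum of functions concave in $r$, $\bar f_r(x)$ is concave for $r>-2b$. It is $O(1+x^2)$, so it is locally Lipschitz in $r$ with a constant $O(1+x^2)$.

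Let $x=t_1x_1+t_2x_2$, with $t_1+t_2=1$, lie in one of the intervals. Then $\bar f_{r'}(x)\le\sum_it_if_{r'}(x_i)$, with equality at $r'=r$. Wherever the derivative exists, this forces
\[
2\,\partial_r\bar f_r=x^2+q(x)+2\sum_it_i\Lambda'(a_i),\qquad q(x)=(x-x_1)(x_2-x).
\]
In the same way, $2\partial_r\bar f_r=x^2+2\Lambda'(a)$ at contact points. By (\ref{contact}) and (\ref{gap}), almost everywhere
\be\label{defect}
2\,\partial_r\bar f_r-x^2-G(\bar f_r'')\ge
\begin{cases}0&\text{on the contact set},\\ q-\theta\ell&\text{on }(x_1,x_2).\end{cases}
\ee

The right side is negative near the ends of the intervals. To repair this we convolve with $\kappa(x)=e^{-|x|/\theta}/(2\theta)$. Any translate $\omega$ of $\kappa$ obeys $|\omega'|\le\omega/\theta$. Since $(qq')'=\ell^2-6q$ and $|q'|\le\ell$, integration by parts over $(x_1,x_2)$ gives $\int\omega(\ell^2-6q)\le(\ell/\theta)\int\omega q$. Thus
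\be\label{weight}
\int_{x_1}^{x_2}\omega q\ge\frac{\theta\ell^2}{\ell+6\theta}\int_{x_1}^{x_2}\omega
\ge(\theta\ell-6\theta^2)\int_{x_1}^{x_2}\omega .
\ee
The convolution of (\ref{defect}) with $\kappa$ is therefore at least $-6\theta^2$. For $r\ge r_1$ it is nonnegative. Now set
\be
U_r=\kappa*\Bigl(\bar f_r-\frac r2x^2\Bigr)-\theta^2m-3\theta^2(r_1-r)_+ .
\ee
The function $r+U_r''=\kappa*\bar f_r''=(\kappa*\bar f_r-\bar f_r)/\theta^2$ is nonnegative and jointly continuous. Convexity of $G$ on $[0,\infty)$ gives $G(\kappa*\bar f_r'')\le\kappa*G(\bar f_r'')$, so (\ref{sub}) holds. From $\kappa*V\le V+\theta^2m$ we get $U_r\le V+L(r+m)$, which implies (\ref{init}). By (\ref{cp}),
\[
\Omega\ge\min f_0-4\theta^2(m+3\varepsilon).
\]
The minimum of $f_0$ is attained at a contact point. There $a\ge-\varepsilon/2$, and $\Lambda(a)\ge L(a)-3\varepsilon^2\ge L(a_+)-\frac{13}4\varepsilon^2$. This completes the proof of (\ref{main}).

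\medskip
\emph{The quartic potential.} For (\ref{V4}) with $d\ge0$, a direct choice of $U_r$ gives a much smaller constant. For $a\ge0$ define
\be\label{H}
H(a)=\max_{s\ge0}\Bigl[L(s)-\frac{(s-a)^2}{2a_4}\Bigr].
\ee
The maximum is attained at the unique root of $s=a+a_4G(s)/2$. Put $G_2=-G'$ and $\eta=a_4G_2(s)/2$. Then
\[
H=L(s)-\frac{a_4}8G(s)^2,\qquad H'=\frac{G(s)}2,\qquad H''=-\frac{G_2(s)}{2(1+\eta)}.
\]
With $a=V''(x)$ and this $s$, the right side of (\ref{GB}) equals $V+H(V'')$. For the opposite bound take
\[
U_r=V+H(r+V'')-\frac{27}{896}a_4G(r+d)^2 .
\]
Write $t=r+d$, $y=a_4x^2/2$, and $a=t+y$. Differentiation gives $r+U_r''=s-\sigma$ with $\sigma=2y\eta/(1+\eta)$. From $sG_2(s)\le G(s)$ we get $y/s\le1-\eta$, and so
\[
1-\frac\sigma s\ge\frac{1-\eta+2\eta^2}{1+\eta}\ge\frac7{8(1+\eta)}>0 .
\]
It follows that
\[
G(s-\sigma)-G(s)\le\frac{\sigma G_2(s)}{1-\sigma/s}\le\frac87a_4\,y\,G_2(s)^2\le\frac{27}{224}a_4G(t)G_2(t).
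\]
The last step uses $s\ge t+y$, the elementary bound $\sqrt y\,(K+t+y)^{-2}\le\frac{3\sqrt3}{16}(K+t)^{-3/2}$, and the Cauchy--Schwarz inequality. The right side equals $2\partial_rU_r-G(s)$, so (\ref{sub}) holds. Condition (\ref{init}) follows from $H(a)-L(r)\le\frac12\ln[1+(s-r)G(r)]$ and $s-r\le C(1+x^2)$. Hence, for all $d\ge0$ and all $M$,
\be\label{quartic}
0\le\frac{Pv}{kT}-\max_x\Bigl[-V(x)-H\Bigl(d+\frac{a_4}2x^2\Bigr)\Bigr]\le\frac{27}{896}\,a_4\,G(d)^2 .
\ee

\section{Equation of state with a controlled remainder}

\emph{Chemical potential and temperature.} Consider the untruncated model (\ref{V}) under the conditions (\ref{Kac}). The inequality $g(x)\le1+x^2/(4p)$ gives the growth condition in (\ref{ass}).

The derivatives of $g$ are the cumulants of the distribution $\pi_n\propto e^{xn-pn^2}/n!$. Let $n_*$ be its most probable value. At each step the ratio $\pi_{n+1}/\pi_n$ is multiplied by a factor below $e^{-2p}$, so $\pi_{n_*\pm j}\le\pi_{n_*\pm1}e^{-pj(j-1)}$ for $j\ge1$. Consequently $\pi_{n_*}$ is bounded away from zero, and each moment of $|n-n_*|$ is at most $C(1-\pi_{n_*})$. Since $g''\ge\pi_{n_*}(1-\pi_{n_*})$, we find, uniformly in $x$,
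\be\label{cum}
|g^{(j)}(x)|\le C_j\,g''(x)\le C_j',\qquad j\ge2 .
\ee
Thus $\lambda=\sup|g''''|$ and $m=\sup|V''|$ are finite and independent of $h$ and $R$.

Condition (\ref{Kac}) gives $K\ge[2(Rck)^2+(Rck)^4]/w$. We extend the integrals for $G_0$ and $G_0-G(s)$ to all wave vectors, keeping only the quadratic term in the latter. This shows that one may take
\be
G_0\le\frac{w}{4\sqrt2\,\pi R^3},\qquad A=\frac{(w/2)^{3/2}}{4\pi R^3}.
\ee
Inequality (\ref{main}) now yields the equation of state
\begin{align}
\frac{Pv}{kT}&=\max_x\Bigl[g(x)-\frac{(x-h)^2}{2w}+\Delta(g''(x))\Bigr]+O(R^{-6}),\label{eos}\\
\Delta(\chi)&=-\frac12\av{\ln\bigl[1-\beta W(k)\min(\chi,1/w)\bigr]}.\nonumber
\end{align}
The remainder is uniform in $h\in\mathbb R$ and in $(p,w)$ on compact subsets of $0<w<2p$. No neighborhood of a critical point or of a coexistence line is excluded. Note that $\Delta(0)=0$ and $0\le\Delta'\le G_0/2$, so the Gaussian term is $O(R^{-3})$. Omitting it gives the Curie--Weiss pressure of \cite{KKD,CW}.

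The order of the remainder in (\ref{eos}) is optimal. Let equality hold for $W$ in (\ref{Kac}), and fix a sufficiently negative $h$. The global minima of $V$ then lie in the region where $g$ and its derivatives are asymptotic to $e^{x-p}$, so that $V''>0$ and $g''''>0$ there. As $R\to\infty$, the maximizer $x$ in (\ref{eos}) approaches these minima. By (\ref{GB}) with $s=V''(x)$, the remainder is at least $\frac18[g''''(x)+o(1)]G(s)^2$, which is of order $R^{-6}$.

\medskip
\emph{Density and temperature.} Let $x(n)$ solve $g'(x)=n$, and define
\[
\chi(n)=g''(x(n)),\qquad F_0(n)=nx(n)-g(x(n))-\frac w2n^2,\qquad F_1(n)=F_0(n)-\Delta(\chi(n)).
\]
At $x=x(n)$ we have the identities
\[
hn-F_1(n)=-V(x)+\Delta(g''(x))+\frac w2V'(x)^2,\qquad h-F_0'(n)=-wV'(x).
\]
By (\ref{cum}), $d\chi/dn=g'''/g''$ is bounded, so $\Delta(\chi(n))$ has a Lipschitz constant $O(R^{-3})$. The maximum of $hn-F_1$ is attained at some $0<n<\infty$, because $F_0'\to-\infty$ as $n\to0$ and $F_0\ge(p-w/2)n^2-1$. At that point $V'=O(R^{-3})$. Hence $\max_n[hn-F_1(n)]$ differs from (\ref{eos}) by $O(R^{-6})$, uniformly in $h$.

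The Legendre transformation preserves uniform bounds. The Helmholtz free energy per cell in units of $kT$, namely $F(n)=\sup_h[hn-Pv/(kT)]$, is therefore
\be\label{free}
F(n)=\bigl(\text{convex envelope of }F_1\bigr)(n)+O(R^{-6})
\ee
uniformly in $n>0$. This extends the Lebowitz--Penrose theorem, with its Maxwell construction, to the next order.

To find the pressure at a given density we cannot differentiate the remainder, so we perturb the potential instead. Suppose that $V$ has a single global minimum $x_0$, with $s_0=V''(x_0)>0$. This covers all states off the mean-field coexistence lines and critical points. Put
\[
n^{(0)}=g'(x_0)=\frac{x_0-h}{w},\qquad \psi(x)=x-x_0-\frac{V'(x)}{s_0}.
\]
Then $\psi(x_0)=\psi'(x_0)=0$, and $\psi''=g'''/s_0$ is bounded together with its derivatives. For small $|t|$, the potential $V+t\psi$ satisfies (\ref{ass}) and (\ref{ass2}), and it exceeds $V(x_0)$ by at least a fixed positive multiple of $(x-x_0)^2$. The term $L$ in $\Omega_1$ is Lipschitz in $x$ with a constant $O(R^{-3})$. Hence (\ref{main}) gives
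\be\label{pert}
\Omega[V+t\psi]=V(x_0)+L\bigl(s_0+t\psi''(x_0)\bigr)+O(R^{-6}).
\ee

At finite $N$ the left side is concave in $t$, and its derivative at $t=0$ is the mean of $\psi(\rho_l)$. A common shift of all $\rho_l$ in (\ref{rep}) shows that $V'(\rho_l)$ has zero mean. The average density $\bar n=N^{-1}\partial_h\ln\Xi$ is the mean of $(\rho_l-h)/w$. The derivative thus equals $w(\bar n-n^{(0)})$. We enclose it between the difference quotients at $t=\pm R^{-3/2}$ and use $|L''(s)|\le G_0/(2s)$, obtaining
\be\label{dens}
\bar n=n^{(0)}+\frac{g'''(x_0)\,G(s_0)}{2ws_0}+O(R^{-9/2}).
\ee

The function $P_0(n)=g(x(n))-wn^2/2$ satisfies $P_0=-V(x_0)$ and $P_0'=nws_0/\chi$ at $n=n^{(0)}$. At the same point $\Delta'(\chi)=G(s_0)/2$. Eliminating $n^{(0)}$ between (\ref{dens}) and (\ref{pert}) at $t=0$, we arrive at
\be\label{eosn}
\frac{Pv}{kT}=g(x(\bar n))-\frac w2\bar n^2+\Bigl(1-\bar n\frac{d}{d\bar n}\Bigr)\Delta(\chi(\bar n))+O(R^{-9/2}).
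\ee
Unlike in (\ref{eos}) and (\ref{free}), the constant in this remainder depends on the state.

\medskip
\emph{The modified Morse potential.} The sodium parameters of \cite{PD} give $p=1$, $\tilde g_2=0.3500$, and $a_4=0.0407$. With $\tau=(T-T_c)/T_c$ and $z=(ck/\pi)^2$, formula (8) of \cite{PD} becomes $\beta W=2+u(z)/(1+\tau)$, where
\be
u(z)=3.38\Bigl[\frac{1.775}{(1+1.131z)^2}-\frac1{(1+0.639z)^2}-\frac{0.521}{(1+0.476z)^2}\Bigr].
\ee
Since $u(0)>0$, we have $w>2p$, and the terms of (\ref{Xi}) with equal $n_l$ grow without bound. These parameters are thus meaningful only within the $\rho^4$ model, to which we apply (\ref{quartic}).

As in \cite{PD}, we average over the spherical zone, with weight $\frac32\sqrt z\,dz$ on $[0,1]$. This rule is exact for the cubic zone if $k$ is read as $\max_i|k_i|$, and the numbers below refer to that lattice model.

The function $u$ is convex on $[0,1]$, because $(1+1.131z)^4u''$ decreases and is positive at $z=1$. Its values at $z=0,\frac14,\frac12,1$ are $0.86$, $-0.27$, $-0.64$, $-0.75$. Hence $0<W(k)\le W(0)$ for $\tau\ge0$. At $\tau=0$ we have $w=1/\tilde g_2$ and $w-\beta W\ge1.12\min(4z,1)$, so
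\[
G_0=\av{\frac{w^2}{w-\beta W}}-w\le\frac{1.25\,w^2}{1.12}-w<6.3 .
\]
The quantity $G(d)=\av{\beta W/(1-\tilde g_2\beta W)}$ is convex in $1/(1+\tau)$ and tends to $2/(1-2\tilde g_2)<6.7$ as $\tau\to\infty$. It is therefore below $6.7$ for all $\tau\ge0$. The right side of (\ref{quartic}) then satisfies
\be\label{num}
\frac{27}{896}a_4G(d)^2<0.06\quad(T\ge T_c),\qquad
\frac{27}{896}a_4G_0^2<0.05\quad(T=T_c).
\ee

Let $Q(M)=Pv/(kT)+\min V$ be the exact contribution of the nonzero wave vectors. Formula (34) of \cite{PD} replaces it by the constant $-L(d+A')$, where $A'=a_4G(d+A')/4$. At $\tau=0$, Table~1 of \cite{PD} gives $A'=0.030$ and $-L(A')=0.314$. For $M=0$, inequality (\ref{GB}) with $x=0$ and $s=A'$ yields
\be\label{Q0}
Q(0)\ge-L(A')>0.31 .
\ee

At the ends of the density range of \cite{PD}, the minimum of $V$ lies at $x_e=\pm(2\tilde g_2/a_4)^{1/2}$, which corresponds to $M_e=a_4x_e^3/6$. Put $x=tx_e$, so that $V''=\tilde g_2t^2$. For $|t|\le1$,
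\[
V(x)-V(x_e)=\frac{\tilde g_2^2}{6a_4}(1-t)^2\bigl[(1+t)^2+2\bigr]\ge\frac34(1-t^2)^2 .
\]
By (\ref{H}), $-H(\tilde g_2)\le-L(\tilde g_2)=0$ and $-H(0)\le-L(A')+(A')^2/(2a_4)<1/3$. Since $-H$ is convex and decreasing, $-H(\tilde g_2t^2)\le(1-t^2)_+/3$. From (\ref{quartic}) and (\ref{num}) we get
\be\label{Qe}
Q(M_e)\le\max_{y\ge0}\Bigl(\frac y3-\frac34y^2\Bigr)+0.05=\frac1{27}+0.05<0.09 .
\ee
Thus $Q$ varies by more than $0.22$ along the isotherm $T=T_c$. At the ends of its density range, the equation of state of \cite{PD} overestimates $Pv/(kT)$ by more than $0.22$. The bounds (\ref{GB}) and (\ref{quartic}) are continuous in $\tau$, so both statements persist for small $\tau>0$.

\section{Conclusions}

The comparison principle (\ref{cp}) bounds the pressure from above by means of a differential inequality in two variables. It uses neither correlation inequalities nor any symmetry of the single-cell potential.

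For the untruncated cell model with attraction of range $R$, it gives the pressure (\ref{eos}) and the free energy (\ref{free}) with an error $O(R^{-6})$ across the phase diagram. In single-phase states it gives the isotherms (\ref{eosn}) with an error $O(R^{-9/2})$. Both errors are of higher order than the Gaussian term.

For the $\rho^4$ model of sodium, (\ref{quartic}) fixes $Pv/(kT)$ to within $0.06$ at all $T\ge T_c$. By (\ref{Q0}) and (\ref{Qe}), the zero-mode pressure with any added function of temperature has an error above $0.11$ somewhere on the isotherms at and just above $T_c$. The density dependence of the fluctuation term must therefore be retained.

The method requires $W(k)$ to be positive and largest at $k=0$. The bounds control the value of the pressure at a critical point, but they do not resolve its singular part or determine critical exponents.

\end{document}
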